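\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\Qbar{{\overline{\mathbb Q}}}
\def\eps{{\varepsilon}}
\def\oxi{{\overline{\xi}}}
\def\uxi{{\underline{\xi}}}
\def\cA{{\mathcal A}}
\def\cJ{{\mathcal J}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cP{{\mathcal P}}
\def\cR{{\mathcal R}}
\def\cU{{\mathcal U}}
\def\rmd{{\rm d}}
\def\rmi{{\rm i}}
\def\Gal{{\rm Gal}}

\begin{document}

\title[Effective approximation with the optimal exponent]{Effective approximation by algebraic numbers of bounded degree, with the optimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

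\begin{abstract}
Let $\xi$ be a real or complex algebraic number of degree $d>n$. We prove an effective lower bound for the distance from $\xi$ to any algebraic number $\alpha$ of degree at most $n$, in which the exponent of $H(\alpha)$ is within $\eps$ of the best possible one. The bound depends on $\xi$ through explicit powers of its height and of the discriminant of $\Q(\xi)$, and the power of the height is independent of $d$. The proof uses the effective Vojta inequality of December 2026.
\end{abstract}

\maketitle

\section{Introduction}

For a polynomial $P$ with integer coefficients, let $H(P)$ be the largest absolute value of its coefficients. For an algebraic number $\alpha$, put $H(\alpha)=H(P_\alpha)$, where $P_\alpha$ is the minimal polynomial of $\alpha$ over $\Z$. Let $n\ge1$ and let $\xi\in\C$ be algebraic of degree $d>n$. Liouville's argument gives an effectively computable $c_1(\xi,n)>0$ such that every algebraic number $\alpha$ of degree at most $n$ satisfies
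\begin{equation}\label{liouv}
|\xi-\alpha|>c_1(\xi,n)\cdot\begin{cases}H(\alpha)^{-d}&\text{if $\xi$ is real},\\ H(\alpha)^{-d/2}&\text{otherwise}.\end{cases}
\end{equation}

The true exponent can be described as follows. For a non-zero $P\in\Q[X]$ of degree at most $n$, set
$$
t_n(\xi,P)=\dim_\Q\{Q\in\Q[X] : \deg Q\le n,\ Q(\xi)/P(\xi)\in\R\}.
$$
Let $t_n(\xi)$ be the largest of these dimensions and put
$$
\omega_n(\xi)=\max\Bigl\{\frac{n+1}2,\ t_n(\xi)\Bigr\}.
$$
Thus $\omega_n(\xi)=n+1$ if $\xi$ is real, while $\omega_n(\xi)$ is $(n+1)/2$ or $(n+2)/2$ if it is not. For every $\eps>0$ there is $c_2(\xi,n,\eps)>0$ with
\begin{equation}\label{ineff}
|\xi-\alpha|>c_2(\xi,n,\eps)\,H(\alpha)^{-\omega_n(\xi)-\eps}\qquad(\deg\alpha\le n).
\end{equation}
Apart from the trivial case where $n=1$ and $\xi\notin\R$, no smaller number can take the place of $\omega_n(\xi)$. In Koksma's notation, $\omega_n(\xi)=w_n^*(\xi)+1$. These results are due to Roth and Schmidt for real $\xi$ (see \cite{Schm}) and to Bugeaud and Evertse \cite{BuEv} for non-real $\xi$. Their proofs do not allow one to compute $c_2$.

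Linear forms in logarithms lower the exponent in \eqref{liouv} by a small, effectively computable amount $\kappa(\xi)$ in a few cases. Feldman \cite{Fe} did this for $n=1$. Bajpai and Bugeaud \cite{BB1} did it for totally complex $\xi$ when $n=2$, and also when $n=3$ or $4$ provided that $\Q(\xi)$ is Galois, with a linear independence condition on all the conjugates of $\xi$ if $n=4$. They returned in \cite{BB2} to the case $n=2$, for non-real $\xi$ having a real conjugate.

In December 2026, proofs of an effective form of Vojta's conjecture were released by OpenAI \cite{OAI} and by Alp\"oge, an anonymous collaborator and Claude \cite{AAC}. Kravatskiy \cite{Kr} gives an account of them and of their formalizations. One now expects $c_2$ to be computable for each given $\xi$. However, Vojta's inequality holds only outside an exceptional set, and an algorithm which is run anew for each $\xi$ says nothing on the size of $c_2$ as a function of $\xi$. For $n=1$, a model for the desired uniformity is a theorem of Bombieri and van der Poorten \cite{BvdP}: the rational solutions of $|\xi-\alpha|<H(\alpha)^{-2-\eps}$ satisfy
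\begin{equation}\label{bvdp}
H(\alpha)\le\max\{c_3(\Q(\xi),\eps),\ H(\xi)^{c_4(d,\eps)}\},
\end{equation}
where $c_4$ is effective and $c_3$ is not. This leads to the following question.

\begin{problem}\label{pb}
To prove \eqref{ineff}, for all $n$ and all $\xi$, with an effective constant whose dependence on $\xi$ is explicit and polynomial in $H(\xi)$.
\end{problem}

We solve Problem \ref{pb}, taking the effective Vojta inequality as our starting point.

\section{Results}

We write $\Delta(\xi)$ for the absolute value of the discriminant of the field $\Q(\xi)$. The number $\eps$ is always rational, with $0<\eps\le1$.

\begin{theorem}\label{main}
Let $d>n\ge1$ be integers and put $A=5(n+2)^3/\eps$. There is an effectively computable $c=c(d,n,\eps)>0$ such that
$$
|\xi-\alpha|\ \ge\ c\;H(\xi)^{-A}\,\Delta(\xi)^{-A^d}\,H(\alpha)^{-\omega_n(\xi)-\eps}
$$
for every algebraic number $\xi$ of degree $d$ and every algebraic number $\alpha$ of degree at most $n$.
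\end{theorem}

For the numbers treated in \cite{BB1} with $n=3$ and $n=4$, the effective exponent drops from $d/2-\kappa(\xi)$ to $2+\eps$ and $5/2+\eps$, respectively. Since $\Delta(\xi)\ll_d H(\xi)^{2d-2}$, the two factors involving $\xi$ may be replaced by the single factor $H(\xi)^{-2dA^d}$.

Problem 1.2 of \cite{BB1} asks for pairs $(n,\xi)$, with $\xi$ non-real, for which \eqref{liouv} can be improved effectively. We can now list all of them.

\begin{corollary}\label{all}
Let $n\ge2$ and let $\xi$ be a non-real algebraic number of degree $d\ge n+2$. If $d=n+2$ and $\oxi\in\Q(\xi)$, the exponent $d/2$ in \eqref{liouv} is best possible. In every other case it can be replaced by $(d-1)/2+\eps$, with an effectively computable constant.
\end{corollary}

Theorem \ref{main}, applied with $\eps/2$, also extends \eqref{bvdp} to all degrees. Both constants become effective, and the exponent of $H(\xi)$ no longer depends on $d$.

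\begin{corollary}\label{height}
There is an effectively computable $C=C(d,n,\eps)$ such that, if $\deg\xi=d>n\ge\deg\alpha$ and $|\xi-\alpha|<H(\alpha)^{-\omega_n(\xi)-\eps}$, then
$$
H(\alpha)\le(2\Delta(\xi))^{C}\,H(\xi)^{20(n+2)^3/\eps^2}.
$$
\end{corollary}

We derive Theorem \ref{main} from a lower bound for $|P(\xi)|$. Its exponent is found from $\xi$ and $P$ by linear algebra, without knowing $t_n(\xi)$.

\begin{theorem}\label{poly}
With $d,n,A$ as in Theorem \ref{main}, there is an effectively computable $c=c(d,n,\eps)>0$ with the following property. Let $\xi$ be algebraic of degree $d$, let $P\in\Z[X]$ be non-zero of degree at most $n$, and put $\omega=\max\{(n+1)/2,\,t_n(\xi,P)\}$. Then
$$
|P(\xi)|\ \ge\ c\;H(\xi)^{n-A}\,\Delta(\xi)^{-A^d}\,H(P)^{1-\omega-\eps}.
$$
\end{theorem}

These four statements rest on \cite[Theorem A]{OAI}, a very recent result which we quote as Theorem \ref{vojta} and do not reprove. It yields an algorithm for $c$, and we give no numerical value. Our last theorem is much weaker, but it needs only Baker's theory.

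\begin{theorem}\label{baker}
Let $\xi$ be a non-real algebraic number of degree $d\ge6$ with $\oxi\in\Q(\xi)$. Let $n\le d-2$ be such that $t_n(\xi)\le2$. Then one can compute, by means of linear forms in logarithms alone, positive numbers $\kappa$ and $c$ such that $|\xi-\alpha|>c\,H(\alpha)^{-d/2+\kappa}$ whenever $\deg\alpha\le n$.
\end{theorem}

This contains Theorems 2.2 and 2.3 of \cite{BB1}, requires neither that $\Q(\xi)$ be Galois nor that it be totally complex, and gives examples for every $n$; see Subsection \ref{hyp}.

The proof of Theorem \ref{poly} has two steps. We first deduce from Vojta's inequality an effective Subspace Theorem for rational linear forms and points over a varying Galois field (Theorem \ref{sub}). The use of successive minima and exterior powers is Schmidt's \cite{Schm}, and the idea that successive minima play the part of derivatives is Vojta's \cite[Chapter 6]{Vo}. A descent on the exceptional set is used in \cite{Kr}, where it is also reported that \cite{AAC} contains a quantitative inequality for linear forms. We claim no priority for the effectivity of the Subspace Theorem itself.

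In the second step we multiply the coefficients of $P$ by monomials in the conjugates of $\xi$. This is Steinmetz's device for moving targets \cite{St}, used in arithmetic by Ru and Vojta \cite{RV}. Their theorem is ineffective and has a non-degeneracy hypothesis. We make no such hypothesis. Instead, we divide out all the linear relations of bounded height, and use the Galois group to show that they raise the exponent no further than $t_n(\xi,P)$ (Lemma \ref{count}).

Section \ref{disc} contains comments and the proof of Corollary \ref{all}. The first step is carried out in Section \ref{aux}, and the theorems above are proved in Section \ref{proofs}.

\section{Discussion}\label{disc}

\subsection{When is the Liouville exponent best possible?}\label{sharp}
Let $\xi$ be non-real, $K=\Q(\xi)$ and $K_0=K\cap\R$. Let $W$ be the space whose dimension defines $t_n(\xi,P)$. The spaces $W$ and $XW$ consist of polynomials of degree at most $n+1$, and they meet only in $0$ because $\xi\notin\R$. Moreover, $Q\mapsto Q(\xi)/P(\xi)$ embeds $W$ in $K_0$. Hence, as in \cite{BuEv},
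\begin{equation}\label{tbound}
t_n(\xi)\le\min\{(n+2)/2,\ [K_0:\Q]\}.
\end{equation}

\begin{proof}[Proof of Corollary \ref{all}]
We have $[K:K_0]=2$ if $\oxi\in K$, and $[K:K_0]\ge3$ otherwise. If $d\ge n+3$, or if $d=n+2$ and $\oxi\notin K$, then \eqref{tbound} gives $\omega_n(\xi)\le(d-1)/2$, and Theorem \ref{main} applies.

Let $d=n+2$ and $\oxi\in K$. The span of $1,\xi,\ldots,\xi^n$ is a hyperplane $\{x\in K:{\rm Tr}_{K/\Q}(\gamma x)=0\}$. It contains $\beta K_0$ for any non-zero $\beta$ with ${\rm Tr}_{K/K_0}(\gamma\beta)=0$. So $\omega_n(\xi)=t_n(\xi)=d/2$, and this exponent is best possible by \cite{BuEv}.
\end{proof}

For $n=2$, the exceptional fields are not all CM-fields. If $\xi=\rmi\,2^{1/4}$ and $p/q$ is a convergent to $\sqrt2$, then $\alpha=\rmi\sqrt{p/q}$ satisfies $|\xi-\alpha|\ll H(\alpha)^{-2}$. Thus in \cite[Theorem 1.1]{BB2}, as stated in the arXiv version, every quartic $\xi$ with $\oxi\in\Q(\xi)$ has to be excluded.

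\subsection{The dependence on $\xi$}
The factor involving $H(\xi)$ cannot be omitted from Theorem \ref{main}. To see this, take $\alpha=0$ and divide a fixed $\xi$ by large integers.

Nor can the discriminant be omitted. Let $d>n\ge2$ and let $a$ be a large integer. The polynomial $X^d-2(a^2X^2+1)$, a variant of those used by Mignotte for root separation, is irreducible by Eisenstein's criterion. By Rouch\'e's theorem it has a root $\xi$, necessarily non-real, with $|\xi-\rmi/a|<a^{-d-1}$. Here $H(\xi)=2a^2$ and $H(\rmi/a)=a^2$. So a lower bound $c(d,n,\eps)H(\xi)^{-b}H(\alpha)^{-\omega_n(\xi)-\eps}$ can hold for all $\xi$ of degree $d$ only if $b\ge(d-n-1)/2-\eps$.

We obtain $b=2dA^d$, and we do not claim that this value is close to the truth. In particular, we leave the following question open.

\begin{problem}
Can $b$ be taken independent of $\eps$, and linear in $d$ for fixed $n$?
\end{problem}

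\subsection{The condition $t_n(\xi)\le2$}\label{hyp}
For non-real $\xi$, this condition always holds if $n\le3$, by \eqref{tbound}. If $n=4$ and $d>6$, it holds when $1,\xi+\oxi,\xi\oxi$ are linearly independent over $\Q$, by \cite[Lemma 6.1]{BuEv}.

Now let $n\ge4$, and let $K\subset\C$ be a non-real field of degree $d>6(n-2)$ which is stable under complex conjugation. Suppose that $\xi$ generates $K$ and that $t_n(\xi)\ge3$. The conjugates of $\xi$ fall into $d/2$ pairs $\{\sigma\xi,\sigma\oxi\}$. There is a three-dimensional space of rational polynomials of degree at most $n$ on which the evaluations at the two points of each pair are proportional. Complex spaces of this dimension depend on $3(n-2)$ parameters, and each of them confines every pair to a plane curve. Hence $\xi$ lies in a fixed algebraic subset of $K\otimes\C\simeq\C^d$ of dimension at most $3(n-2)+d/2<d$. Theorem \ref{baker} applies to every generator of $K$ outside this subset.

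\section{Auxiliary results}\label{aux}

All number fields are contained in $\C$. For a place $w$ of a number field $E$, the absolute value $|\cdot|_w$ extends one of the usual absolute values of $\Q$. We put $\nu_w=[E_w:\Q_w]/[E:\Q]$ and write $\|\cdot\|_w$ for the maximum norm. The height of a non-zero vector $x$ over $E$ is $h(x)=\sum_w\nu_w\log\|x\|_w$. Set
$$
\delta(E)=\frac{\log|{\rm Disc}(E)|}{[E:\Q]}.
$$
We recall that $\delta(E)\le\delta(EE')\le\delta(E)+\delta(E')$.

Heights, metrics and Weil functions $\lambda_{D,w}$ on varieties are given by explicit presentations, so that the usual comparisons between them hold with computable constants \cite[Chapter 2]{BG}.

\begin{theorem}[{\cite[Theorem A]{OAI}}]\label{vojta}
Let $X$ be a smooth, projective, geometrically irreducible variety over a number field $k$, with canonical bundle $K_X$. Let $D$ be a simple normal crossings divisor and $\cA$ a big line bundle on $X$. Let $e\ge1$ be an integer and $\eta>0$ a rational number. One can compute a proper closed subset $Z\supset D$ of $X$ and a constant $C$ such that
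$$
h_{K_X}(x)+\sum_{w\mid\infty}\nu_w\lambda_{D,w}(x)\le\delta(k(x))+\eta\,h_\cA(x)+C
$$
for every $x\in X(\Qbar)\setminus Z$ with $[k(x):k]\le e$.
\end{theorem}

The inequality of \cite{OAI} is stated with the truncated counting function. It implies the above one, since truncation can only decrease the counting function.

Let $\cL$ be a finite set of non-zero linear forms in $R$ variables, with rational coefficients and of rank $R$. A \emph{weighted system} on $\cL$ over a number field $F$ consists, for each infinite place $v$ of $F$, of linearly independent forms $L_{v,1},\ldots,L_{v,R}$ in $\cL$ and of real numbers $c_{v,1},\ldots,c_{v,R}$. Let $x$ be a non-zero vector and $\ell=\sum_ia_{v,i}L_{v,i}$ a non-zero linear form, both defined over a finite extension of $F$. For a place $w$ of this extension above $v$, put
$$
\|x\|_{c,w}=\max_i\ \exp(-c_{v,i})\,|L_{v,i}(x)|_w,\qquad\|\ell\|^*_{c,w}=\max_i\ \exp(c_{v,i})\,|a_{v,i}|_w.
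$$
At the finite places, use the maximum norms of the coordinates of $x$ and of the coefficients of $\ell$. The corresponding heights are
$$
h_c(x)=\sum_w\nu_w\log\|x\|_{c,w},\qquad h_c^*(\ell)=\sum_w\nu_w\log\|\ell\|^*_{c,w}.
$$
They do not depend on the extension, and they are invariant under scaling and under $\Gal(\Qbar/F)$. By the product formula,
\begin{equation}\label{pairing}
\ell(x)\ne0\quad\Longrightarrow\quad h_c(x)+h_c^*(\ell)\ge-\log R.
\end{equation}
Let $\mu_i$ be the infimum of the $\mu$ such that the vectors $x\in\Qbar^R$ with $h_c(x)\le\mu$ span a space of dimension at least $i$. Put $\Gamma=-\sum_{v\mid\infty}\nu_v\sum_ic_{v,i}$. The next statement is the absolute Minkowski theorem of Roy and Thunder \cite{RT}; see \cite[Section 9]{EF} for this form.

\begin{theorem}\label{mink}
The quantity $|\mu_1+\cdots+\mu_R-\Gamma|$ is bounded by an explicit constant depending only on $\cL$.
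\end{theorem}

Theorem \ref{vojta} is used only through the following lemma.

\begin{lemma}\label{key}
Given $\cL$, an integer $e\ge1$ and a rational $\eta>0$, one can compute $C_1$ with the following property. Consider a weighted system on $\cL$ over a field $F$ of degree at most $e$. Let $z\in F^R$ be non-zero, and let $\ell_1,\ldots,\ell_{R-1}$ be linearly independent forms over $\Qbar$ which vanish at $z$. If
\begin{equation}\label{keyhyp}
h_c(z)+h_c^*(\ell_j)\le-\delta(F)-\eta\,h(z)-C_1\qquad(1\le j<R),
\end{equation}
then $h(z)\le C_1$.
\end{lemma}

\begin{proof}
For every irreducible closed subvariety $Y$ of $\PP^{R-1}$ over $\Qbar$, we compute a constant $C_1(Y)$ which is suitable for the points $z$ of $Y$. Any larger constant is then suitable as well. We argue by induction on $m=\dim Y$, the case $m=0$ being clear.

Let $m\ge1$. By algorithmic resolution of singularities \cite{BEV}, we find a number field $k$, a smooth projective variety $X$ and a birational morphism $\pi:X\to Y$ over $k$ with the following property: the zeros on $X$ of the forms in $\cL$ which do not vanish identically on $Y$ make up a simple normal crossings divisor $D$. Fix one of these forms, say $L_0$. Apply Theorem \ref{vojta} with $\cA=\pi^*\mathcal O(1)$. Compute a proper closed subset $Y'$ of $Y$ which contains $\pi(Z)$ and outside which $\pi$ is an isomorphism. The induction hypothesis covers the components of $Y'$. It is thus enough to show that \eqref{keyhyp} fails for $z\in Y\setminus Y'$ once $C_1$ exceeds a computable bound.

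The point $x=\pi^{-1}(z)$ is defined over $kF$. The differentials $\rmd(\ell_j/L_0)$ span the cotangent space of $\PP^{R-1}$ at $z$, so their pull-backs span that of $X$ at $x$. After renumbering,
$$
\psi=\pi^*\bigl(\rmd(\ell_1/L_0)\wedge\cdots\wedge\rmd(\ell_m/L_0)\bigr)(x)
$$
is a non-zero element of the fibre of $K_X$ at $x$. We work in a number field over which everything is defined, and set
$$
\rho_w=\sum_{j=1}^m\log\frac{\|\ell_j\|^*_{c,w}\,\|z\|_{c,w}}{|L_0(z)|_w}.
$$

Let $w$ lie above an infinite place $v$ of $F$. Each function $f_i=\pi^*(L_{v,i}/L_0)$ either is identically zero or has its zeros and poles in $D$. For $\ell=\sum_ia_{v,i}L_{v,i}$ we have
$$
\pi^*\rmd(\ell/L_0)=\sum_{f_i\ne0}a_{v,i}f_i\,\frac{\rmd f_i}{f_i},\qquad|a_{v,i}f_i(x)|_w\le\frac{\|\ell\|^*_{c,w}\|z\|_{c,w}}{|L_0(z)|_w}.
$$
The exterior products of $m$ forms $\rmd f_i/f_i$ belong to a fixed finite set of global sections of $K_X(D)$, so their norms in this bundle are bounded. Therefore
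\begin{equation}\label{arch}
\log\|\psi\|_w-\lambda_{D,w}(x)\le\rho_w+O(1).
\end{equation}

Let $w$ be finite, and choose $i$ with $|z_i|_w=\|z\|_w$. If $\ell=\sum_la_lX_l$ vanishes at $z$, then at this point
$$
\rmd(\ell/L_0)=\frac{z_i}{L_0(z)}\sum_la_l\,\rmd(X_l/X_i).
$$
The forms $X_i^2\,\rmd(X_l/X_i)$ pull back to global sections of $\Omega^1_X\otimes\cA^2$, and the section $X_i$ of $\cA$ has $w$-adic norm $1$ at $x$. Hence
\begin{equation}\label{fin}
\log\|\psi\|_w\le\rho_w+\gamma_w,
\end{equation}
where $\gamma_w$ is computable, depends only on the prime below $w$, and is zero outside a computable finite set of primes.

Now $h_{K_X}(x)=-\sum_w\nu_w\log\|\psi\|_w+O(1)$. We add up \eqref{arch} and \eqref{fin}, apply the product formula to $L_0(z)$, and use \eqref{keyhyp}. This gives
$$
h_{K_X}(x)+\sum_{w\mid\infty}\nu_w\lambda_{D,w}(x)\ge m\bigl(\delta(F)+\eta\,h(z)+C_1\bigr)-O(1).
$$
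By Theorem \ref{vojta}, the left-hand side is at most $\delta(F)+\eta\,h(z)+O(1)$. The implied constants are computable from $Y,\cL,e,\eta$, and we have a contradiction for large $C_1$.
\end{proof}

\begin{theorem}\label{sub}
Given $\cL$, an integer $e\ge1$ and a rational $\eta>0$, one can compute $C_2$ with the following property. Let $F/\Q$ be Galois of degree at most $e$. For each infinite place $v$ of $F$, let $L_{v,1},\ldots,L_{v,R}$ be linearly independent forms in $\cL$. Suppose that the coordinates of $y\in F^R$ satisfy no non-trivial linear relation with integer coefficients of absolute value at most $C_2$. Then
\begin{equation}\label{subineq}
\sum_{v\mid\infty}\nu_v\sum_{i=1}^R\log\frac{\|y\|_v}{|L_{v,i}(y)|_v}\le(R+\eta)\,h(y)+\frac{R^2}2\,\delta(F)+C_2.
\end{equation}
\end{theorem}

\begin{proof}
In this proof the implied constants are computable from $\cL,e,\eta$. We may suppose that no form in $\cL$ vanishes at $y$. Take the weights $c_{v,i}=\log(|L_{v,i}(y)|_v/\|y\|_v)$. Then $h_c(y)=h(y)$, so that $\mu_1\le h(y)$, and $\Gamma$ is the left-hand side of \eqref{subineq}. Put
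$$
g=\delta(F)+\eta R^{-2}h(y)+C_3,
$$
where $C_3\ge2$ will be chosen below. If $\mu_{k+1}\le\max\{h(y),\mu_k+g\}$ for every $k<R$, then $\mu_i\le h(y)+(i-1)g$ for every $i$, and Theorem \ref{mink} gives \eqref{subineq}.

Suppose then that $\mu_{k+1}>\max\{h(y),\mu_k+g\}$ for some $k<R$. Choose a basis $b_1,\ldots,b_R$ of $\Qbar^R$ with $h_c(b_i)\le\mu_i+1$. The vectors $x$ with $h_c(x)<\mu_{k+1}$ span a space $V$ which has basis $b_1,\ldots,b_k$ and contains $y$. It is stable under $\Gal(\Qbar/F)$, hence defined over $F$. We show that, for a suitable $C_3$, it has bounded height and is defined over $\Q$. This contradicts the hypothesis on $y$ if $C_2$ is large enough.

Let $z$ be the Pl\"ucker vector of $V$, scaled so that one of its coordinates is $1$. Liouville's inequality gives $|c_{v,i}|\le e\,h(y)+O(1)$, whence $|h_c(x)-h(x)|\le e\,h(y)+O(1)$ for all $x$. Applying this to the standard basis, and then to the $b_i$, we get $\mu_R\le e\,h(y)+O(1)$ and
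\begin{equation}\label{hz}
h(z)\le2eR\,h(y)+O(1).
\end{equation}
By Cramer's rule, the product formula for $\det(b_1,\ldots,b_R)$ and Theorem \ref{mink}, the dual basis satisfies
$$
h_c^*(b_i^*)\le\sum_{j\ne i}h_c(b_j)-\Gamma+O(1)\le-\mu_i+O(1).
$$
On $\bigwedge^k\Qbar^R$, consider the weighted system with forms $\bigwedge_{i\in I}L_{v,i}$ and weights $\sum_{i\in I}c_{v,i}$, where $I$ runs through the $k$-element subsets of $\{1,\ldots,R\}$. Its forms lie in a finite set $\cL'$ of rational forms determined by $\cL$ and $k$. The forms $\ell_I=\bigwedge_{i\in I}b_i^*$ with $I\ne\{1,\ldots,k\}$ are a basis of the forms vanishing at $z$, and
\begin{equation}\label{gap}
h_c(z)+h_c^*(\ell_I)\le\sum_{i\le k}\mu_i-\sum_{i\in I}\mu_i+O(1)\le-g+O(1).
\end{equation}
By \eqref{hz} and \eqref{gap}, Lemma \ref{key} applies with $\cL'$ and $\eta/(2eR^3)$ when $C_3$ is large. Thus $h(z)=O(1)$, with a bound independent of $C_3$.

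Let $\sigma\in\Gal(F/\Q)$. For $L\in\cL'$, the numbers $L(z)$ and $L(\sigma z)=\sigma L(z)$ are either both zero, or both non-zero of bounded height and degree. Also, the finite places contribute the same amount to $h_c(z)$ and to $h_c(\sigma z)$. So $h_c(\sigma z)=h_c(z)+O(1)$. For $C_3$ large, \eqref{gap} and \eqref{pairing} force $\ell_I(\sigma z)=0$ for all $I\ne\{1,\ldots,k\}$. Hence $\sigma z=z$, and $V$ is defined over $\Q$.
\end{proof}

For Theorem \ref{baker} we need instead a consequence of the bounds of Bugeaud and Gy\H ory \cite{BuGy} for Thue equations.

\begin{theorem}\label{thue}
Let $E$ be a number field of degree at least $3$. There is an effectively computable $C(E)$ with the following property. If $E=\Q(\theta)$ and $\Phi$ is the binary form obtained by homogenizing $P_\theta$, then
$$
\max\{|p|,|q|\}\le\bigl(3H(\theta)\,|\Phi(p,q)|\bigr)^{C(E)}\qquad\text{for all }(p,q)\in\Z^2\setminus\{0\}.
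$$
\end{theorem}

\section{Proofs}\label{proofs}

\subsection{Preliminaries to the proof of Theorem \ref{poly}}
Put
$$
r=n+1,\qquad N=\lfloor5r^2/\eps\rfloor.
$$
Let $\cU$ be the space of polynomials in $\Q[T_1,\ldots,T_d]$ of degree less than $N$ in each variable. Let $\cU'\subset\cU$ consist of those of degree less than $N-n$ in each of $T_1$ and $T_2$. Set
$$
\cP=X_0\,\cU\oplus\cdots\oplus X_n\,\cU,\qquad\Lambda_i=X_0+X_1T_i+\cdots+X_nT_i^n.
$$
The symmetric group $S_d$ acts on $\cP$ by permuting the $T_i$. We treat real and non-real $\xi$ together, by putting $\iota=1$ in the first case and $\iota=2$ in the second.

We begin with some constructions which involve neither $\xi$ nor $P$. To any proper subspace $\cR$ of $\cP$ we attach the spaces
\begin{align*}
\cJ&=\{a\in\cU: X_ja\in\cR\text{ for }0\le j\le n\},\\
\cK&=\{(a,b)\in\cU'\times\cU': a\Lambda_1+b\Lambda_\iota\in\cR\},
\end{align*}
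and the following finite list of subspaces of $\cU$, which we call \emph{test spaces}:
\begin{itemize}
\item[(a)] the spaces $\{T_ia: a\in\cJ,\ \deg_{T_i}a<N-1\}$, for $i=1,2$;
\item[(b)] the space $\{b:(0,b)\in\cK\}$;
\item[(c)] for $1\le l\le q\le r$ and $\pi_1,\ldots,\pi_q\in S_d$, the space of all $a_l$ which occur in a sequence $(a_1,b_1),\ldots,(a_q,b_q)$ of elements of $\cK$ such that
\begin{equation}\label{testc}
\sum_{i=1}^q\pi_i(a_i\Lambda_1+b_i\Lambda_\iota)\in X_0\cJ\oplus\cdots\oplus X_n\cJ.
\end{equation}
\end{itemize}
We also select, by a fixed rule, monomials $m_1,\ldots,m_R$ which give a basis of $\cP/\cR$. For $p\in\cP$, let $L_p$ be the rational linear form such that $p\equiv L_p(m_1,\ldots,m_R)$ modulo $\cR$. Let $\cL(\cR)$ be the set of non-zero forms $L_p$ where $p\in\cP$ is a monomial, or the product of some $\Lambda_i$ by a monomial in $T_1,\ldots,T_d$.

For a positive integer $B$, only finitely many subspaces of $\cP$ are spanned by integer polynomials of height at most $B$. We can therefore compute an integer $f(B)>B$ such that, for each proper subspace $\cR$ of this kind,
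\begin{itemize}
\item every test space is spanned by integer polynomials of height at most $f(B)$;
\item the constant $C_2$ of Theorem \ref{sub} for $\cL(\cR)$, $e=d!$ and $\eta=\eps/2$ is at most $f(B)$.
\end{itemize}
Put $B_0=1$ and $B_{j+1}=f(B_j)$.

Now let $\xi$ and $P=x_0+x_1X+\cdots+x_nX^n$ be as in Theorem \ref{poly}, and write $t=t_n(\xi,P)$. Let $\uxi=(\xi_1,\ldots,\xi_d)$ list the conjugates of $\xi$, with $\xi_1=\xi$ and $\xi_\iota=\oxi$. No $P(\xi_i)$ vanishes, since $n<d$. Put $F=\Q(\xi_1,\ldots,\xi_d)$ and regard $G=\Gal(F/\Q)$ as a subgroup of $S_d$. We have
\begin{equation}\label{deltaF}
\delta(F)\le\sum_{i=1}^d\delta(\Q(\xi_i))=\log\Delta(\xi).
\end{equation}
The substitution $X_j\mapsto x_j$, $T_i\mapsto\xi_i$ defines a non-zero linear map $\varphi:\cP\to F$ which commutes with $G$.

Let $\cR(B)$ be the span of the integer polynomials of height at most $B$ in $\ker\varphi$. These spaces increase with $B$, so $\cR(B_j)=\cR(B_{j+1})$ for some $j\le rN^d$. From now on, we take $B=B_j$ and
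\begin{equation}\label{sat}
\cR=\cR(B)=\cR(f(B)).
\end{equation}
This subspace is stable under $G$. It belongs to a finite set which can be computed from $d,n,\eps$.

Since some $x_j$ is non-zero, every $a\in\cJ$ satisfies $a(\uxi)=0$. Conversely, \eqref{sat} and the choice of $f$ show that
\begin{equation}\label{star}
\text{a test space whose elements all vanish at $\uxi$ is contained in $\cJ$.}
\end{equation}
Let $u$ and $u'$ be the dimensions of the images of $\cU$ and $\cU'$ in $\cU/\cJ$. They are positive, since $1\notin\cJ$.

\begin{lemma}\label{growth}
We have $u'\ge(1-n/N)^2u$, and consequently $r(u-u')\le\eps u'/2$.
\end{lemma}

\begin{proof}
For $0\le k\le N$, let $\cU_k$ be the space of elements of $\cU$ of degree less than $k$ in $T_1$, and let $u_k$ be the dimension of its image in $\cU/\cJ$. By \eqref{star}, the test spaces (a) lie in $\cJ$. So, for $1\le k<N$, multiplication by $T_1$ induces a surjection
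$$
\cU_k/(\cU_{k-1}+\cU_k\cap\cJ)\longrightarrow\cU_{k+1}/(\cU_k+\cU_{k+1}\cap\cJ).
$$
Hence $u_{k+1}-u_k\le u_k-u_{k-1}$. As $u_0=0$, this yields $u_{N-n}\ge(1-n/N)u$. The same argument with $T_2$, carried out inside $\cU_{N-n}$, yields $u'\ge(1-n/N)u_{N-n}$. Finally, $u/u'-1\le2n/(N-2n)$ and $N-2n\ge4r^2/\eps$.
\end{proof}

Recall that $R=\dim\cP/\cR$. Let $s$ be the dimension of the image of $\Lambda_1\cU'+\Lambda_\iota\cU'$ in $\cP/\cR$. This is the number of small linear forms that we shall have at each infinite place, and the exponent that we obtain is essentially $R/s$.

\begin{lemma}\label{count}
We have $s\ge1$ and $R\le(\omega+\eps/2)\,s$, where $\omega=\max\{r/2,t\}$.
\end{lemma}

\begin{proof}
Let $k\le u'$ be the rank of the map $\cK\to\cU/\cJ$ which sends $(a,b)$ to the class of $a$. Choose a subspace $\cK_0$ of $\cK$, of dimension $k$, on which this map is injective. Put $\lambda=P(\xi)/P(\oxi)$. Since $\varphi$ vanishes on $\cR$,
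\begin{equation}\label{ab}
b(\uxi)=-\lambda\,a(\uxi)\qquad\text{for all }(a,b)\in\cK.
\end{equation}
By \eqref{ab} and \eqref{star}, the test space (b) lies in $\cJ$. So $\dim\cK\le k+2\dim(\cU'\cap\cJ)$, and
\begin{equation}\label{slow}
s=2\dim\cU'-\dim\cK\ge2u'-k\ge u'\ge1.
\end{equation}

The relations which lower $s$ also lower $R$. More precisely, we claim that
\begin{equation}\label{Rup}
R\le ru-(r-t)k.
\end{equation}
Consider the form $\ell=\sum_{j=0}^n(\xi^j-\lambda\oxi^{\,j})X_j$. Its rational zeros are the coefficient vectors of the polynomials $Q$ with $Q(\xi)/P(\xi)\in\R$, so they form a space of dimension $t$. The $F$-span of the conjugates of $\ell$ is stable under $G$, hence has a basis of rational forms. Its dimension is therefore $q=r-t$. Choose $\sigma_1,\ldots,\sigma_q\in G$ such that $\sigma_1\ell,\ldots,\sigma_q\ell$ are linearly independent over $F$. As $\cR$ is stable under $G$, we have a linear map
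$$
\cK_0^{\,q}\longrightarrow\cR/(X_0\cJ\oplus\cdots\oplus X_n\cJ),\qquad(a_i,b_i)_{i\le q}\longmapsto\sum_{i=1}^q\sigma_i(a_i\Lambda_1+b_i\Lambda_\iota).
$$

This map is injective. Indeed, take any sequence in $\cK$ which satisfies \eqref{testc} with $\pi_i=\sigma_i$. Substituting $\uxi$ for $(T_1,\ldots,T_d)$ and using \eqref{ab}, we get
$$
\sum_{i=1}^q\sigma_i\bigl(a_i(\uxi)\bigr)\,\sigma_i\ell=0,
$$
so $a_i(\uxi)=0$ for every $i$. By \eqref{star}, the test spaces (c) attached to $\sigma_1,\ldots,\sigma_q$ lie in $\cJ$. For an element of the kernel this gives $a_i\in\cJ$, hence $(a_i,b_i)=0$ by the choice of $\cK_0$.

Thus $\dim\cR\ge r\dim\cJ+qk$, which is \eqref{Rup}. Finally, \eqref{Rup}, \eqref{slow} and Lemma \ref{growth} give
\begin{align*}
R&\le r(u'-k)+tk+r(u-u')\\
&\le\omega\bigl(2(u'-k)+k\bigr)+\eps u'/2\le(\omega+\eps/2)\,s.\qedhere
\end{align*}
\end{proof}

\subsection{Proofs of Theorems \ref{main}, \ref{poly} and \ref{baker}}

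\begin{proof}[Proof of Theorem \ref{poly}]
We keep the above notation. The implied constants are computable from $d,n,\eps$. Put
$$
y=(\varphi(m_1),\ldots,\varphi(m_R))\in F^R,
$$
so that $L_p(y)=\varphi(p)$ for every $p\in\cP$. A non-trivial relation between the coordinates of $y$, with integer coefficients bounded by $f(B)$, would give a non-zero combination of $m_1,\ldots,m_R$ in $\cR(f(B))=\cR$. There is no such combination, so Theorem \ref{sub} applies to $y$ and $\cL(\cR)$. If $M(\xi)$ denotes the Mahler measure of $P_\xi$, then
\begin{equation}\label{hy}
h(y)\le\log H(P)+N\log M(\xi)\le\log H(P)+N\log H(\xi)+O(1).
\end{equation}

Let $v$ be an infinite place of $F$, and choose $\sigma\in G$ such that $|\sigma a|_v=|a|$ for all $a\in F$. Put $\Pi=\prod_{i=1}^d\max\{1,|\xi_i|\}^{N-1}$. The largest value of $|\varphi(m)|_v=|L_m(y)|_v$, as $m$ runs through the monomials of $\cP$, is $H(P)\,\Pi$. Therefore
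$$
\|y\|_v\gg H(P)\,\Pi.
$$
Choose $p_1,\ldots,p_s$, linearly independent modulo $\cR$, among the products of $\Lambda_1$ or $\Lambda_\iota$ by a monomial of $\cU'$. Since $\cR$ is stable under $G$, the forms $L_{v,i}=L_{\sigma p_i}$, $1\le i\le s$, are linearly independent. They belong to $\cL(\cR)$. As $|P(\oxi)|=|P(\xi)|$, they satisfy
$$
|L_{v,i}(y)|_v=|\sigma\varphi(p_i)|_v=|\varphi(p_i)|\le|P(\xi)|\,\Pi.
$$
Complete them to a basis by coordinate forms $L_{m_j}$, whose contributions to the left-hand side of \eqref{subineq} are non-negative. Since $\sum_{v\mid\infty}\nu_v=1$, Theorem \ref{sub} gives
$$
s\log\frac{H(P)}{|P(\xi)|}\le\Bigl(R+\frac\eps2\Bigr)h(y)+\frac{R^2}2\,\delta(F)+O(1).
$$

By Lemma \ref{count}, we have $(R+\eps/2)/s\le\omega+\eps\le r+1$. Also $R\le rN^d$. Dividing by $s$ and using \eqref{deltaF} and \eqref{hy}, we obtain
\begin{align*}
\log\frac{H(P)}{|P(\xi)|}\le{}&(\omega+\eps)\log H(P)+(r+1)N\log H(\xi)\\
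&+\frac{r(r+1)}2N^d\log\Delta(\xi)+O(1).
\end{align*}
Since $A=5(r+1)^3/\eps$ and $d\ge2$, we have $(r+1)N\le A-n$ and $r(r+1)N^d\le A^d$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may suppose that $|\xi-\alpha|\le1$. The segment from $\alpha$ to $\xi$ then lies in the disc $|z|\le3H(\xi)$. Bounding $P_\alpha'$ on this disc, we get
\begin{equation}\label{mean}
|P_\alpha(\xi)|\le n^2(3H(\xi))^{n-1}H(\alpha)\,|\xi-\alpha|.
\end{equation}
It remains to apply Theorem \ref{poly} to $P_\alpha$, for which $\omega\le\omega_n(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{baker}]
We follow the plan of \cite{BB1}, where conjugates are matched in pairs and one case is reduced to a Thue equation. Here the matching comes directly from the assumption that \eqref{liouv} is nearly attained.

Put $K=\Q(\xi)$ and $K_0=K\cap\R$, a field of degree $d/2\ge3$. Let $\kappa>0$, and let $P\in\Z[X]$ be non-zero, of degree at most $n$ and height $H$, with
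\begin{equation}\label{near}
|P(\xi)|\le H^{1-d/2+\kappa}.
\end{equation}
We write $a\preceq b$ if $a\le CH^{C\kappa}b$ for a number $C$ which is computable from $\xi$ and independent of $\kappa$ and $P$. It suffices to show that $H\preceq1$. Indeed, this bounds $H$ for a small computable $\kappa$, and the theorem then follows from \eqref{mean} and \eqref{liouv}.

Let $a_0$ be the leading coefficient of $P_\xi$, and let $\xi_3,\ldots,\xi_d$ be its roots other than $\xi$ and $\oxi$. The norm $m$ of the algebraic integer $a_0^nP(\xi)$ is a non-zero rational integer. From \eqref{near} and $|P(\xi_i)|\ll H$ we deduce that
$$
|m|\preceq1,\qquad H\preceq|P(\xi_i)|\preceq H\quad(3\le i\le d).
$$
Complex conjugation is an automorphism of $K$. So every embedding of $K$ maps the pair $\{\xi,\oxi\}$ either onto itself or into $\{\xi_3,\ldots,\xi_d\}$. It follows that all the conjugates of $\lambda=P(\xi)/P(\oxi)$ have modulus $\preceq1$. As $m\lambda$ is an algebraic integer, $H(\lambda)\preceq1$.

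The polynomials $Q\in\Z[X]$ of degree at most $n$ with $Q(\xi)=\lambda Q(\oxi)$ form a lattice which contains $P$ and has rank $t_n(\xi,P)\le2$. It is defined by linear equations with integer coefficients of size $\preceq1$. Hence it has a basis of polynomials $P_j$ with $H(P_j)\preceq1$, and Liouville's inequality gives $1\preceq|P_j(\xi)|$. If the rank is $1$, then $1\preceq|P(\xi)|$, and \eqref{near} gives $H\preceq1$.

If the rank is $2$, write $P=pP_1+qP_2$ with $p,q\in\Z$. Then $H\preceq\max\{|p|,|q|\}\preceq H$. The number $\theta=-P_2(\xi)/P_1(\xi)$ is an irrational element of $K_0$, with $H(\theta)\preceq1$ and $|p-q\theta|\preceq H^{1-d/2}$. So the homogenization $\Phi$ of $P_\theta$ satisfies
$$
1\le|\Phi(p,q)|\preceq H^{\deg\theta-d/2}.
$$
If $\deg\theta<d/2$, this gives $H\preceq1$. Otherwise $\Q(\theta)=K_0$ and $|\Phi(p,q)|\preceq1$, and Theorem \ref{thue} with $E=K_0$ gives $H\preceq1$.
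\end{proof}

\end{document}
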